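# Exact Observation-Time-Induced Crossover in the Driven Quenched Trap Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the displacement variance of the quenched trap model (QTM) responds to a constant bias $\varepsilon$, without a mean-field approximation. For every dimension $d$ and every tail exponent $\alpha>0$ of the trapping times, we obtain the leading behavior at large observation time $t$, with a relative error that vanishes uniformly for $0\le\varepsilon\le1$. The formulas therefore hold throughout the crossover between unbiased and driven fluctuations. Except for $d=1$, $\alpha<1$, both the crossover function and the threshold bias $\varepsilon_c(t)$ are explicit. In one dimension we prove the threshold exponents recently predicted by mean-field theory and correct the amplitudes. For $d\ge2$ the exponents are instead those of the continuous-time random walk (CTRW), with logarithmic corrections in $d=2$. The crossover also persists at $\alpha=2$, where $\varepsilon_c\sim1/\ln t$ in one dimension.

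## I. Introduction

A weak force acting on a particle in a disordered medium changes both its mean position and the fluctuations around it. When trapping times are broadly distributed, the force can even change the growth exponent of the variance [1,2]. This change takes longer to develop as the force becomes weaker. Describing a measurement of finite duration therefore requires a joint limit of long time and small force.

Shirataki and Akimoto recently studied this limit for the one-dimensional CTRW and QTM [3]. They identified a threshold bias $\varepsilon_c(t)$ above which the variance departs from its unbiased value. For the QTM they predicted $\varepsilon_c\propto t^{-\alpha/(1+\alpha)}$ for $\alpha<1$ and $\varepsilon_c\propto t^{-(2-\alpha)/(3-\alpha)}$ for $1<\alpha<2$. Their calculation replaces the number of visits to each site by its mean and matches two asymptotic regimes. They left open both a treatment beyond mean field and the extension to higher dimensions.

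Most exact results on the driven QTM concern $\alpha<1$. In one dimension, the response scale was found by Bertin and Bouchaud [4], and limit laws for vanishing bias were proved in Refs. [5,6]. The unbiased limit laws are known in all dimensions [7,8]. At fixed bias, Burov and co-workers obtained the moments by a mapping to the CTRW [9–11]. For $\alpha>1$, Akimoto and Saito computed the diffusivity on a finite ring [12], and central limit theorems hold at fixed bias when $\alpha>2$ [13]. These results do not give the variance uniformly across the crossover. For $1\le\alpha<2$ a limit law cannot give it, because the excess variance comes from trajectories of vanishing probability.

In this work, we obtain the variance uniformly in the bias for all $d$ and $\alpha$. The results are Eqs. (11), (16), (18), (21) and (22), and the thresholds are collected in Table I. The main idea is to average over the traps with the path held fixed, and to control the resulting functionals of the path uniformly in $\varepsilon$. Apart from textbook probability, the only imported result is the limit law of Ref. [5], which is needed only for $d=1$, $\alpha<1$.

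## II. Model and Time-Change Framework

### A. Driven QTM

Each site $z\in\mathbb Z^d$ carries an independent mean trapping time $\tau_z$ with

$$\Pr(\tau_z>y)=y^{-\alpha}\qquad(y\ge1). \tag{1}$$

This is the Arrhenius law for exponentially distributed depths, with $\alpha=T/T_g$ and the microscopic time set to one. When they are finite, the mean and variance of $\tau_z$ are denoted by $\mu=\alpha/(\alpha-1)$ and $\sigma^2$.

The particle starts at the origin. At $z$ it waits for an exponential time of mean $\tau_z$. It then steps by $\pm e_1$ with probability $(1\pm\varepsilon)/2d$, or by $\pm e_j$, $j\ge2$, with probability $1/2d$. We write $x(t)$ for its first coordinate and set $v=\varepsilon/d$. Averages $\langle\cdot\rangle$ and variances are over both trajectories and disorder, and $\|\cdot\|=\langle(\cdot)^2\rangle^{1/2}$.

We write $f\simeq h$ if $f/h\to1$ as $t\to\infty$ **uniformly in $\varepsilon\in[0,1]$**. To prove this it suffices to take an arbitrary sequence $(t,\varepsilon)$ with $t\to\infty$, and we may pass to subsequences. The symbols $\sim$ and $o(\cdot)$ refer to such a sequence. The positive constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, do not depend on $t$ or $\varepsilon$.

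### B. Displacement variance in terms of the operational time

Let $S_u$ be the walk with the same step probabilities that jumps at unit rate, independently of the traps. Let $\ell_u(z)$ be the time it spends at $z$ up to time $u$. The physical clock is

$$A_u=\sum_z\tau_z\ell_u(z)\ge u .$$

At time $t$ the particle is at $S_U$, where the operational time $U\le t$ solves $A_U=t$.

The process $M_u=S_u\cdot e_1-vu$ is a martingale with $\langle M_u^2\rangle=u/d$. Given the traps, $U$ is a bounded stopping time. Since $x(t)=M_U+vU$,

$$\mathrm{Var}[x(t)]=\frac{\langle U\rangle}{d}+v^2\,\mathrm{Var}(U)+2vK,\qquad K=\langle M_UU\rangle . \tag{2}$$

The corresponding identity in Ref. [3] has no cross term, because it treats the steps as independent of their number. In the QTM the clock depends on the path, so $K$ must be estimated.

Define $\pi_u=\Pr(U>u\mid S)=\Pr(A_u<t\mid S)$. Writing $U=\int_0^\infty\mathbf 1_{\{U>u\}}du$ and using optional stopping gives $K=\int_0^\infty\langle M_u\pi_u\rangle du$. Because $\langle M_u\rangle=0$, any nonrandom function $f_u$ satisfies

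$$|K|\le\int_0^\infty\sqrt u\,\|\pi_u-f_u\|\,du . \tag{3}$$

In each regime we will find a scale $n$ for $\langle U\rangle$ and a scale $V$ for $\mathrm{Var}(U)$, and show that $K=o(\sqrt{nV})$. The cross term is then $o(n+v^2V)$ for every bias.

### C. Local-time statistics

The return probability of $S$ is

$$p_u=e^{-u}I_0\!\left(\tfrac ud\sqrt{1-\varepsilon^2}\right)I_0\!\left(\tfrac ud\right)^{d-1}\le C(1+u)^{-d/2}e^{-\varepsilon^2u/4d}, \tag{4}$$

where $I_0$ is the modified Bessel function. It decreases with $u$. Hence $g(u)=\int_0^up_r\,dr$ is concave, and $1-e^{-u}\le g(u)\le C\sqrt u$.

The mean total time at the origin, $G=g(\infty)$, satisfies $1\le G\le C/\varepsilon$. In $d=1$ it equals $1/\varepsilon$. As $\varepsilon\to0$, $G\sim(2/\pi)\ln(1/\varepsilon)$ in $d=2$, while $G$ tends to a finite constant $G_0>1$ in $d\ge3$.

Let $\zeta$ be an independent exponential time of rate $\lambda$, and put $\hat p(\lambda)=\int_0^\infty e^{-\lambda u}p_u\,du=\langle g(\zeta)\rangle$. Concavity gives $\hat p(1/u)\asymp g(u)$. In $d=1$, $\hat p(\lambda)=(\varepsilon^2+2\lambda+\lambda^2)^{-1/2}$, so $g(u)\asymp\min(\sqrt u,1/\varepsilon)$ for $u\ge1$.

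Call a sequence with $n\to\infty$ *regular* if $d\ge2$ or $\varepsilon^2n\to\infty$. Along such a sequence,

$$g(rn)\sim g(n)\quad\text{for every }r>0. \tag{5}$$

Indeed, if $\varepsilon^2n\to\infty$, Eq. (4) gives $g(rn)\sim G$. If $\varepsilon^2n$ is bounded, it gives $g(rn)\sim\pi^{-1}\ln n$ in $d=2$ and $g(rn)\to G_0$ in $d\ge3$.

The path enters the disorder average through

$$Q_u^{(\gamma)}=\sum_z\ell_u(z)^\gamma=\gamma\int_0^u\ell_r(S_r)^{\gamma-1}dr,\qquad\gamma>0 .$$

These functionals are familiar from random walks in random scenery [14,15] and from the QTM [9,16]. We need estimates for them that are uniform in the bias.

Reversing the order of the increments shows that $\ell_r(S_r)$ has the law of $\ell_r(0)$. By the Markov property, $\ell_\zeta(0)$ is exponential with mean $\hat p(\lambda)$. Therefore

$$\langle Q_\zeta^{(\gamma)}\rangle=\Gamma(1+\gamma)\,\hat p(\lambda)^{\gamma-1}/\lambda . \tag{6}$$

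We draw three consequences.

*Moment bounds.* For all $u>0$,

$$\|Q_u^{(\gamma)}\|\le Cu\,g(u)^{\gamma-1},\qquad\text{and for }\gamma<1,\quad\|Q_u^{(\gamma)}\|^2\le2\langle Q_u^{(\gamma)}\rangle^2\asymp u^2g(u)^{2\gamma-2}. \tag{7}$$

For $\gamma\ge1$, apply Minkowski's inequality to the integral and use Kac's bound $\langle\ell_u(0)^k\rangle\le k!\,g(u)^k$.

For $\gamma<1$, $Q$ is subadditive under concatenation of paths. Thus $Q_u-Q_r$ has conditional mean at most $\langle Q_u\rangle$, given the path up to $r$. The identity $Q_u^2=2\int_0^u(Q_u-Q_r)\,dQ_r$ then yields $\langle Q_u^2\rangle\le2\langle Q_u\rangle^2$. For $\lambda=1/u$, monotonicity and subadditivity give $e^{-1}\langle Q_u\rangle\le\langle Q_\zeta\rangle\le2\langle Q_u\rangle$. Equation (6) completes the proof of Eq. (7).

*Mean.* Along a regular sequence, Eq. (5) and dominated convergence give $\hat p(\lambda/n)\sim g(n)$. The continuity theorem for Laplace transforms [17], applied to Eq. (6), gives

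$$\langle Q_{rn}^{(\gamma)}\rangle\sim\Gamma(1+\gamma)\,rn\,g(n)^{\gamma-1}. \tag{8}$$

*Concentration.* For $\gamma<1$, Eq. (8) also holds in probability without the average. To see this, cut $[0,rn]$ into $k$ equal pieces and add their $k$ independent values of $Q$. This sum dominates $Q_{rn}$ and, by Eq. (8), has asymptotically the same mean. Its relative variance is at most $1/k$ by Eq. (7), and $k$ is arbitrary.

## III. Asymptotics of the Operational Time and the Variance

Throughout this section $g=g(n)$.

### A. Regime dominated by many traps

*Case $\alpha\ge2$.* Set $n=t/\mu$ and $L=n/g\to\infty$. Let $\bar\tau=\min(\tau,L)$ have mean $\bar\mu$ and variance $\bar\sigma^2$, and put $V=\bar\sigma^2ng=o(n^2)$. Then $\bar\sigma^2\to\sigma^2$ for $\alpha>2$, and $\bar\sigma^2\sim2\ln L$ for $\alpha=2$. Equation (1) also gives

$$L^{2-\alpha}=o(\bar\sigma^2),\qquad\langle\bar\tau^4\rangle=o(L^2\bar\sigma^2),\qquad0\le\mu-\bar\mu\le C/L .$$

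We first show that the truncation is harmless. Each site reached by $S$ before time $t$ receives a mean local time of at least $g(t)$ by time $2t$. The mean number of such sites is therefore at most $2t/g(t)\le CL$. The operational time $\bar U$ of the truncated model thus differs from $U$ with probability at most $CL^{1-\alpha}$, and

$$\|U-\bar U\|^2\le Ct^2L^{1-\alpha}=o(V).$$

Moreover, $\bar n=t/\bar\mu$ satisfies $|\bar n-n|\le Cg=o(\sqrt V)$.

Let $W_u=\sum_z(\bar\tau_z-\bar\mu)\ell_u(z)$. Given $S$, this is a sum of independent centered terms. For $u,u'\le t$, Eq. (7) gives

$$\|W_u-W_{u'}\|^2\le C\bar\sigma^2g|u-u'|,\qquad\langle W_u^4\rangle\le CV^2+C\langle\bar\tau^4\rangle ng^3=o(n^2V). \tag{9}$$

Put $W=W_{\bar n}$ and $Y=\bar\mu(\bar n-\bar U)$. Then $Y>y$ exactly when $W_{\bar n-y/\bar\mu}>y$. The elementary inequality $(Y-W)^2\le2\,\big|Y|Y|-W|W|\big|$ gives

$$\|Y-W\|^2\le4\int_{-\infty}^\infty|y|\,\Pr(\text{exactly one of }Y,W\text{ exceeds }y)\,dy .$$

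Fix small $\eta,\delta>0$. For $|y|\le\delta n$, the event requires either $|W-y|\le\eta|y|$ or $|W_{\bar n-y/\bar\mu}-W|>\eta|y|$. The first possibility contributes at most $C\eta\langle W^2\rangle\le C\eta V$ to the integral. The second contributes at most $C\delta V/\eta^2$, by Chebyshev's inequality and Eq. (9).

For $|y|>\delta n$, the fourth-moment bound makes the probability $o(n^2V)/y^4$, which contributes $o(V)$. Letting $\delta\to0$ and then $\eta\to0$, we obtain

$$\|U-n+W/\bar\mu\|=o(\sqrt V). \tag{10}$$

Since $\langle W\mid S\rangle=0$, it follows that $\langle U\rangle\sim n$ and

$$\mathrm{Var}(U)=\bar\sigma^2\langle Q^{(2)}_{\bar n}\rangle/\bar\mu^2+o(V).$$

Also $\langle M_nW\rangle=0$ and $\|M_U-M_n\|^2=\langle|U-n|\rangle/d=o(n)$. Hence $K=\langle M_U(U-n)\rangle=o(\sqrt{nV})$.

If $\varepsilon>(\ln t)^{-2}$, then $g\sim G$, $\ln L\sim\ln t$, and Eq. (8) applies. Otherwise $G\le C/\varepsilon$ makes both $v^2V$ and the driven term below $o(t)$. Thus

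$$\boxed{\mathrm{Var}[x(t)]\simeq\frac{t}{d\mu}+\frac{2v^2Gt}{\mu^3}\times\begin{cases}\sigma^2&(\alpha>2),\\ 2\ln t&(\alpha=2).\end{cases}} \tag{11}$$

Here and below, the driven term is zero at $\varepsilon=0$.

### B. Regime dominated by one deep trap

For $1\le\alpha<2$ we use a weighted form of the classical single-big-jump estimate [18]. Fix finitely many weights $w_z>0$ and a level $y>0$, and define

$$X_z=\tau_zw_z,\quad A=\sum_zX_z,\quad\rho=y^{-\alpha}\sum_zw_z^\alpha,\quad m(y)=\sum_z\langle\min(X_z,y)\rangle .$$

For any centering $m$, we claim that

$$\Pr(|A-m|\ge y)\le C\rho\qquad\text{if }|m-m(y)|\le y/2, \tag{12}$$

and that, if $\rho\to0$ and $m-m(y)=o(y)$,

$$\Pr(A-m>y)\sim\rho,\qquad\Pr(A-m<-y)=o(\rho). \tag{13}$$

By Eq. (1), the truncated sum $A^\delta=\sum_z\min(X_z,\delta y)$ has variance at most $C\delta^{2-\alpha}y^2\rho$. Some $X_z$ exceeds $y$ with probability at most $\rho$. Chebyshev's inequality with $\delta=1$ proves Eq. (12).

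For Eq. (13), fix $\delta,\eta\in(0,1)$. Since $m(y)-m(\delta y)\le\delta^{-\alpha}y\rho=o(y)$,

$$\Pr(|A^\delta-m|>y)\le C\delta^{2-\alpha}\rho .$$

As $A\ge A^\delta$ and $\delta$ is arbitrary, this proves the statement on the left tail.

Next, $w_z\le y\rho^{1/\alpha}$, so removing one term changes $m(y)$ by $o(y)$. Chebyshev's inequality then shows that the event $B_z=\{|A-X_z-m|\le\eta y\}$ has probability tending to one, uniformly in $z$. This event is independent of $X_z$.

If $A-m>y$, then some $X_z>(1-\eta)y$, or some $X_z>\delta y$ while $B_z$ fails, or $A=A^\delta$. Conversely, $X_z>(1+\eta)y$ together with $B_z$ implies $A-m>y$. The union and Bonferroni bounds give

$$(1+\eta)^{-\alpha}-o(1)\le\frac{\Pr(A-m>y)}{\rho}\le(1-\eta)^{-\alpha}+C\delta^{2-\alpha}+o(1).$$

This proves Eq. (13).

We apply these estimates conditionally on $S$, with $w_z=\ell_u(z)$. Put $\Delta_u=|\pi_u-\mathbf 1_{\{u<n\}}|$, which vanishes for $u>t$. Then

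$$\langle|U-n|\rangle\le\int_0^t\|\Delta_u\|du,\quad|K|\le\int_0^t\sqrt u\,\|\Delta_u\|du,\quad\|U-n\|^2=2\int_0^t|u-n|\langle\Delta_u\rangle du. \tag{14}$$

*Case $1<\alpha<2$.* Set $n=t/\mu$, $b=ng^{\alpha-1}=o(n^\alpha)$ and $V=n^{2-\alpha}b$. Choose $m=\mu u$ and $y=\mu|n-u|$. Then $\Delta_u$ is the conditional probability of $A_u-m\ge y$ for $u<n$, and of $A_u-m<-y$ for $u>n$.

Here $0\le m-m(y)\le y\rho/(\alpha-1)$. So either Eq. (12) applies, or $\rho$ is bounded below and its conclusion is trivial. With Eq. (7),

$$\Delta_u\le\frac{CQ_u^{(\alpha)}}{|n-u|^\alpha},\qquad\|\Delta_u\|\le\min\left(1,\frac{Cb}{|n-u|^\alpha}\right). \tag{15}$$

Equation (14) now gives

$$\langle|U-n|\rangle\le Cb^{1/\alpha}=o(\sqrt V),\qquad K=o(\sqrt{nV}),\qquad\mathrm{Var}(U)\le CV .$$

Suppose that $\varepsilon^2n\to\infty$, and put $u=rn$ with $r\ne1$. Then $\rho\to0$ in probability, and $Q^{(\alpha)}_{rn}/b$ is uniformly integrable by Eq. (7). Equations (8) and (13) give

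$$\frac{n^\alpha}{b}\langle\Delta_{rn}\rangle\to\frac{\Gamma(1+\alpha)\,r}{\mu^\alpha(1-r)^\alpha}\quad(r<1),$$

and the limit is zero for $r>1$. By Eq. (15), the rescaled integrand in the last formula of Eq. (14) is dominated by $C|1-r|^{1-\alpha}$, which is integrable. Hence

$$\frac{\mathrm{Var}(U)}V\to\frac{2\Gamma(1+\alpha)}{\mu^\alpha}\int_0^1r(1-r)^{1-\alpha}dr=\frac{2\Gamma(1+\alpha)}{\mu^\alpha(2-\alpha)(3-\alpha)} .$$

If instead $\varepsilon^2n$ is bounded, both $v^2V$ and the driven term below are $O((\varepsilon n)^{3-\alpha})=o(n)$. Therefore

$$\boxed{\mathrm{Var}[x(t)]\simeq\frac t{d\mu}+\frac{2\Gamma(1+\alpha)}{\mu^3(2-\alpha)(3-\alpha)}\,v^2G^{\alpha-1}t^{3-\alpha}.} \tag{16}$$

*Case $\alpha=1$.* Set $\Lambda=\ln[t/g(t)]\asymp\ln t$, $n=t/\Lambda$ and $V=n^2/\Lambda$. By Eq. (7), the event

$$\Omega=\{Q^{(2)}_{2n}\le\Lambda^6ng,\ \ Q^{(1/2)}_{2n}\le\Lambda^6ng^{-1/2}\}$$

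fails with probability $O(\Lambda^{-6})$. Since $\sum_zw_z=u$, Jensen's inequality gives

$$u\ln\frac u{Q_u^{(2)}}\le\sum_zw_z\ln\frac1{w_z}\le2u\ln\frac{Q_u^{(1/2)}}u .$$

On $\Omega$, for all $u\le2n$, we thus have

$$\sum_zw_z\ln(1/w_z)=-u\ln g+O(n\ln\Lambda). \tag{17}$$

Concavity of $g$ also gives $\ln(y/g)=\Lambda+O(\ln\Lambda)$ for $n\le y\le t$. Let $h=C_1n\ln\Lambda/\Lambda$, with $C_1$ a large constant.

For $u<n-h$, take $m=\Lambda u$ and $y=\Lambda(n-u)$. On $\Omega$,

$$m(y)=\sum_zw_z[1+\ln(y/w_z)]=m+O(n\ln\Lambda).$$

Equations (12) and (13) then give $\Delta_u\le Cn/[\Lambda(n-u)]$ on $\Omega$, and $\Lambda\Delta_{rn}\to r/(1-r)$ for fixed $r<1$.

For $u\ge n+h$ we use $\Phi(\lambda)=-\ln\langle e^{-\lambda\tau}\rangle$. Equation (1) gives $\Phi(\lambda)\ge\lambda[\ln(1/\lambda)-1]$. On $\Omega$, the exponential Markov inequality and Eq. (17) yield

$$\pi_u\le\pi_{n+h}\le\exp\Big[\frac tn-\sum_z\Phi\Big(\frac{\ell_{n+h}(z)}n\Big)\Big]\le\exp\Big[-\frac{\Lambda h}n+O(\ln\Lambda)\Big]\le\Lambda^{-6}.$$

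Insert these bounds in Eq. (14), using $\Delta_u\le1$ off $\Omega$ and for $|u-n|\le h$. We find $\langle|U-n|\rangle=O(h)=o(\sqrt V)$ and

$$K=O(h\sqrt n+t^{3/2}\Lambda^{-3})=o(\sqrt{nV}).$$

Dominated convergence gives

$$\|U-n\|^2=[1+o(1)]\,V\int_0^12r\,dr+O(h^2+t^2\Lambda^{-6})\sim V .$$

Hence

$$\boxed{\mathrm{Var}[x(t)]\simeq\frac t{d\Lambda}+\frac{v^2t^2}{\Lambda^3}.} \tag{18}$$

### C. Strongly heterogeneous regime

*Case $0<\alpha<1$.* Put $a=\Gamma(1-\alpha)\Gamma(1+\alpha)$ and $\beta=\alpha/(1+\alpha)$. Define $n$ by

$$a\,n\,g(n)^{\alpha-1}=t^\alpha . \tag{19}$$

The left side increases strictly with $n$, because $g$ is concave. The bounds on $g$ give $ct^\alpha\le n\le Ct^{2\beta}=o(t)$. Equation (1) gives $\Phi(\lambda)\sim\Gamma(1-\alpha)\lambda^\alpha$ as $\lambda\to0$, and $\Phi(\lambda)\ge c\lambda^\alpha$ for all $\lambda>0$.

We first bound the tail of $U$. Cut $[0,kn]$ into $k$ equal pieces. By concavity of $w^\alpha$, $Q^{(\alpha)}_{kn}$ is at least $k^{\alpha-1}$ times the sum of their independent values of $Q^{(\alpha)}$. By Eq. (7) and the Paley–Zygmund inequality, $Q_n^{(\alpha)}/t^\alpha$ exceeds a fixed positive constant with probability at least $1/8$. Therefore

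$$\Pr(U>kn)\le e\langle e^{-A_{kn}/t}\rangle\le e\big\langle e^{-ck^{\alpha-1}Q_n^{(\alpha)}/t^\alpha}\big\rangle^k\le e^{1-c'k^\alpha}. \tag{20}$$

All moments of $U/n$ are thus bounded, uniformly in $\varepsilon$.

Now take a regular sequence. Since $\ell_{rn}(z)\le rn=o(t)$, the concentration of $Q^{(\alpha)}$ and Eq. (19) give, in probability,

$$\langle e^{-\lambda A_{rn}/t}\mid S\rangle=\exp\Big[-\sum_z\Phi\big(\lambda\ell_{rn}(z)/t\big)\Big]\to e^{-r\lambda^\alpha}.$$

So $\pi_{rn}$ converges in probability to the nonrandom limit $\Pr(\mathcal E>r)$. Here $\mathcal E$ is the Mittag-Leffler variable, with $\langle\mathcal E^k\rangle=k!/\Gamma(1+k\alpha)$. By Eq. (20), the moments of $U/n$ converge to those of $\mathcal E$.

In Eq. (3) take $f_u=\langle\pi_u\rangle$. Since $\|\pi_u-f_u\|\le\Pr(U>u)^{1/2}$, dominated convergence gives $K=o(n^{3/2})$. Every sequence is regular when $d\ge2$, so

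$$\boxed{\mathrm{Var}[x(t)]\simeq\frac n{d\,\Gamma(1+\alpha)}+D_\alpha v^2n^2\quad(d\ge2),} \tag{21}$$

where $D_\alpha=2/\Gamma(1+2\alpha)-1/\Gamma(1+\alpha)^2$.

For $d=1$, let $\theta=\varepsilon t^\beta$. If $\theta\to\infty$, then Eq. (19) and $g\asymp\min(\sqrt n,1/\varepsilon)$ imply $\varepsilon^2n\to\infty$. The sequence is regular, and the argument above gives $\mathrm{Var}[x(t)]\sim D_\alpha(\varepsilon t)^{2\alpha}/a^2$.

For bounded $\theta$ we use Theorem 2.1(b,c) of Gantert, Mörters and Wachtel [5]. It states that, for $\varepsilon=\theta_0t^{-\beta}$ with fixed $\theta_0\ge0$, the disorder-averaged law of $x(t)/t^\beta$ converges to that of $Z_{\theta_0}$. Here $Z_{\theta_0}$ is the time-one value of the Fontes–Isopi–Newman diffusion with drift $\theta_0$, that is, Brownian motion with drift $\theta_0$ time-changed by an $\alpha$-stable speed measure. By Girsanov's theorem its law is equivalent to that of $Z_0$, so it is nondegenerate.

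The same limit holds whenever $\theta\to\theta_0$. Indeed, the mean number of jumps is $\langle U\rangle$. The relative entropy between the path laws at biases $\varepsilon$ and $\varepsilon'=\theta_0t^{-\beta}$ is therefore at most $C(\varepsilon-\varepsilon')^2\langle U\rangle\to0$, and Pinsker's inequality applies.

The Burkholder inequality gives $\langle M_U^4\rangle\le C\langle U^2+U\rangle$. By Eq. (20), $x(t)/t^\beta$ then has a bounded fourth moment, so its variance converges to $\Psi(\theta_0)=\mathrm{Var}(Z_{\theta_0})>0$.

These limits hold along arbitrary sequences. A diagonal argument therefore shows that $\Psi$ is continuous and determines its behavior at infinity. We conclude that

$$\boxed{\mathrm{Var}[x(t)]\simeq t^{2\beta}\,\Psi(\varepsilon t^\beta)\quad(d=1),\qquad\Psi(\theta)\sim\frac{D_\alpha}{a^2}\theta^{2\alpha}\quad(\theta\to\infty).} \tag{22}$$

## IV. Observation-Time-Induced Crossover

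Following Ref. [3], we consider the normalized response

$$R(t,\varepsilon)=\frac{\mathrm{Var}[x(t)]_\varepsilon}{\mathrm{Var}[x(t)]_0}.$$

We locate the threshold at $R=2$. For $\alpha>2$, Eq. (11) gives $R\simeq1+2\sigma^2\varepsilon^2G/(d\mu^2)$, which does not depend on $t$. The remaining cases with $\alpha\ge1$ are

$$R\simeq\begin{cases}1+\varepsilon^2G\ln t/d&(\alpha=2),\\[2pt]1+\kappa\,\varepsilon^2G^{\alpha-1}t^{2-\alpha}/d&(1<\alpha<2),\\[2pt](\Lambda_0/\Lambda)\,[1+\varepsilon^2t/(d\Lambda^2)]&(\alpha=1).\end{cases} \tag{23}$$

The subscript $0$ denotes zero bias. For $\alpha<1$ and $d\ge2$,

$$R\simeq\frac n{n_0}\Big[1+\frac{\kappa\,\varepsilon^2g(n)^{1-\alpha}t^\alpha}d\Big]. \tag{24}$$

The constant in these formulas is

$$\kappa=\frac{2\Gamma(1+\alpha)}{\mu^2(2-\alpha)(3-\alpha)}\quad(1<\alpha<2),\qquad\kappa=\frac{D_\alpha}{\Gamma(1-\alpha)}\quad(\alpha<1).$$

A threshold that decreases to zero with $t$ therefore exists precisely for $\alpha\le2$, including the endpoint.

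## V. Observation-Time Scaling of the Threshold Bias

### A. Thresholds and crossover functions

Setting the driven term in Eqs. (23) and (24) to one, and using Sec. II C, gives Table I. For $\varepsilon=O(\varepsilon_c)$ the prefactors $\Lambda_0/\Lambda$ and $n/n_0$ tend to one.

**Table I.** Leading behavior of $\varepsilon_c(t)$. Here $q=|1-\alpha|$ and $\omega=1-q$.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\alpha=2$ | $1/\ln t$ | $[2\pi/(\ln t\,\ln\ln t)]^{1/2}$ | $[d/(G_0\ln t)]^{1/2}$ |
| $1<\alpha<2$ | $(\kappa t^\omega)^{-1/(3-\alpha)}$ | $(2/\kappa t^\omega)^{1/2}(\omega\ln t/\pi)^{-q/2}$ | $(d/\kappa t^\omega)^{1/2}G_0^{-q/2}$ |
| $\alpha=1$ | $\ln t/(2\sqrt t)$ | $(2/t)^{1/2}\ln t$ | $(d/t)^{1/2}\ln t$ |
| $\alpha<1$ | $\asymp t^{-\alpha/(1+\alpha)}$ | $(2/\kappa t^\omega)^{1/2}(\omega\ln t/\pi)^{-q/2}$ | $(d/\kappa t^\omega)^{1/2}G_0^{-q/2}$ |

For $d=1$, $\alpha<1$, the crossover function is $\Psi(\theta)/\Psi(0)$. In every other entry, for fixed $s\ge0$,

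$$\lim_{t\to\infty}R\big(t,s\,\varepsilon_c(t)\big)=\begin{cases}1+s^{3-\alpha}&(d=1,\ 1<\alpha\le2),\\1+s^2&(d\ge2\text{ or }\alpha=1).\end{cases} \tag{25}$$

The uniform formulas also give $R\to\infty$ whenever $\varepsilon/\varepsilon_c\to\infty$. Hence every solution of $R=2$ has the behavior listed in the table.

In one dimension these results prove the two exponents predicted in Ref. [3], but they change the amplitudes. With the constants defined there, the driven variance must be multiplied by $\Gamma(1+\alpha)$ for $1<\alpha<2$. For $\alpha<1$ the factor is $\Gamma(1+\alpha)^{-2}$, consistent with the limit law of Ref. [5]. Both factors arise because the total local time at a visited site is exponentially distributed rather than equal to its mean.

For $\alpha>2$ and $d=1$, Eq. (11) reads $t/\mu+2\sigma^2\varepsilon t/\mu^3$. The mean-field formula of Ref. [3] exceeds this by $\varepsilon(1-\varepsilon)t/\mu$.

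### B. Role of quenched heterogeneity

Consider the CTRW in which $\tau$ is redrawn at every jump, so that a single visit has the same waiting-time law as in the QTM. The renewal moments [3] give $\varepsilon_c^{\rm CTRW}\sim(d/\kappa t^\omega)^{1/2}$ for $0<\alpha<2$, $\alpha\ne1$. In this range, apart from the case $d=1$, $\alpha<1$, Table I reduces to one relation:

$$\frac{\varepsilon_c^{\rm QTM}}{\varepsilon_c^{\rm CTRW}}\sim G\big(\varepsilon_c^{\rm QTM}\big)^{-|1-\alpha|/2}. \tag{26}$$

Quenched disorder thus lowers the threshold by a power of $t$ in $d=1$, by a power of $\ln t$ in $d=2$, and by a constant factor in $d\ge3$. The larger threshold exponent found in Ref. [3] is specific to one dimension. In particular, a higher-dimensional QTM cannot be reduced to the one-dimensional model by projection along the force.

## VI. Mechanism: Rare Trajectories at the Threshold

For $1\le\alpha<2$, Sec. III B showed that $\langle|U-n|\rangle=o(\sqrt V)$. At $\varepsilon=s\varepsilon_c$ we have $v^2V=O(n)$, so $v(U-n)=o(\sqrt n)$ in probability. Also $\|M_U-M_n\|=o(\sqrt n)$. The central limit theorem for $M_n$ then gives

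$$\frac{x(t)-vn}{\sqrt{n/d}}\ \Longrightarrow\ \mathcal N(0,1)\qquad\text{for every fixed }s. \tag{27}$$

The bulk of the packet keeps its unbiased Gaussian width, although the variance has grown by the factor in Eq. (25). The excess comes from rare particles that one trap holds for a finite fraction of the observation time. For $1<\alpha<2$ their probability is of order $t^{1-\alpha}G^{\alpha-1}$ and their lag is of order $vt$, which accounts for the form of Eq. (16).

## VII. Discussion

The variance threshold can be compared with the limit on any method of detection. By the entropy bound of Sec. III C, no statistic of one trajectory can detect a bias with $\varepsilon^2\langle U\rangle\to0$, even if the landscape is known. For $\alpha<1$, Table I gives $\varepsilon_c\asymp\langle U\rangle^{-1/2}$, so the variance responds at the smallest possible scale. For $1\le\alpha\le2$, $\varepsilon_c$ is much larger than this scale, at which the mean displacement $v\langle U\rangle$ already equals the packet width in order of magnitude.

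Our results concern the disorder-averaged variance for a particle placed independently of the landscape. They differ from the thermal variance in one periodic sample [12], which excludes sample-to-sample fluctuations of the mean position. We have not obtained rates of convergence or a closed form for $\Psi$. For $d=1$, $\alpha<1$, the scaling limit itself is that of Refs. [5,6], and our contribution there is the uniform convergence of the variance.

## VIII. Conclusion

We derived the displacement variance of the driven QTM for all dimensions and tail exponents, uniformly in the bias. This turns the mean-field threshold exponents into proved statements, corrects their amplitudes, and determines the shape of the crossover. It also adds the marginal cases $\alpha=1$ and $\alpha=2$, and shows that quenched disorder changes the threshold exponent only in one dimension. Aged initial conditions and spatially correlated landscapes remain open.
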